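\documentclass[nofootinbib,onecolumn,prd,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Cosmic Acceleration and Bounces with Torsion and Non-metricity in Universes without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the cosmic acceleration equation with torsion and non-metricity from FLRW Universes to an arbitrary connection and an arbitrary spacelike foliation. We then determine which Lorentz invariant linear classes of distortion tensors can reverse the contraction of a closed Universe, of dimension $n\geq4$, while the affine Ricci tensor is non-negative on timelike vectors. A bounce is impossible exactly when the class consists of a projective part, a three-form and at most one further vector mode, whose coefficient obeys a sharp inequality. For these classes we also prove Hawking's singularity theorem when that vector mode switches off at late times. Every other class contains a causally complete bouncing Universe which is Einstein static outside a compact set.
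\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In General Relativity the acceleration equation has a global consequence. If the Ricci tensor is non-negative on timelike vectors, a closed Universe that contracts everywhere cannot later expand everywhere, and by Hawking's theorem it is singular \cite{HE}. No symmetry is needed for this. For connections with torsion and non-metricity, Iosifidis \cite{Ios} derived the general acceleration equation of FLRW Universes and raised the problem of finding the corresponding singularity theorem. We therefore ask: which kinds of torsion and non-metricity can produce a bounce once homogeneity and isotropy are dropped?

Local Raychaudhuri identities and $3+1$ decompositions are known for general connections \cite{ITP,Aga,ASZ}, but the global results are much more restricted. In Einstein-Cartan theory one can absorb torsion into an effective stress-energy tensor and use the metric theorems \cite{HHK}. For metric connections, Luz and Mena \cite{LM} and van de Venn, Agarwal and Vasak \cite{VAV} obtained focusing and singularity theorems which cover totally antisymmetric torsion, and other torsion under extra conditions along the curves. Integrable Weyl geometry reduces to the metric case by a conformal change \cite{LBR}. Connections with the same unparametrized geodesics as the metric are covered by weighted Ricci curvature \cite{WW,WY}. All these proofs work along individual curves. The affine Ricci tensor, however, contains a derivative of the distortion transverse to the curve. This term has to be absent, removed, or built into the hypotheses.

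In this paper we first derive the acceleration equation without symmetry (Theorem \ref{thm1}), in a form where the transverse derivative sits inside a factorized elliptic operator. We then answer the above question for every Lorentz invariant linear class of distortions (Theorem \ref{thm2}). The positive half replaces curves by hypersurfaces and applies to vector fields that are not gradients. The negative half shows that no further class can be added. To our knowledge both halves are new. The analytic tools come from the work of Gerhardt and Bartnik on prescribed mean curvature \cite{Ger,Bar}, and from the use of principal eigenfunctions for marginally trapped surfaces \cite{GS,AMS}.

\section{The setup}

All fields are smooth, spacetime is connected and time oriented, the signature is $(-,+,\dots,+)$, and
\begin{equation}
n\geq4,\qquad m:=n-1 .
\end{equation}
Our conventions are those of \cite{Ios}. A tilde marks Levi-Civita quantities. The distortion is $N_XW:=\nabla_XW-\widetilde\nabla_XW$, with components $N^{\alpha}{}_{\mu\nu}W^\mu X^\nu$. Torsion and non-metricity are $S_{\mu\nu\alpha}=N_{\alpha[\mu\nu]}$ and $Q_{\nu\alpha\mu}=2N_{(\alpha\mu)\nu}$. The Ricci tensor satisfies $R(v,v)=R_{\mu\nu}v^\mu v^\nu=\tr\big(X\mapsto R(X,v)v\big)$. The affine convergence condition is
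\begin{equation}
R_{\mu\nu}v^\mu v^\nu\geq0\quad\text{for all timelike } v. \label{TCC}
\end{equation}

A \emph{class} is a linear subspace $\cC$ of the tensors $N_{\alpha\mu\nu}$ that is invariant under the full Lorentz group $O(1,m)$. Under this group $N$ splits into three vectors, a three-form, two trace-free tensors of mixed symmetry and a trace-free totally symmetric tensor. These four types are absolutely irreducible and pairwise inequivalent \cite{Weyl,HMMN}. By Schur's lemma a class is the direct sum of its parts of each type, and each part is fixed by a subspace of constant coefficients.

The vector and three-form parts are
\begin{equation}
N_{\alpha\mu\nu}=g_{\alpha\mu}\xi_\nu+g_{\alpha\nu}\beta_\mu+g_{\mu\nu}\zeta_\alpha+\Lambda_{\alpha\mu\nu},\qquad \Lambda_{\alpha\mu\nu}=\Lambda_{[\alpha\mu\nu]}, \label{vec}
\end{equation}
where $\xi$ is the projective part. For $0\leq\kappa\leq\infty$ we define $\cH_\kappa$ as the class of tensors \eqref{vec} with arbitrary $\xi$ and $\Lambda$ and with
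\begin{equation}
m\beta+\zeta=\kappa\,\zeta\quad(\kappa<\infty),\qquad\qquad \zeta=0\quad(\kappa=\infty). \label{Hk}
\end{equation}

\section{Inhomogeneous Cosmology with Torsion/Non-metricity}

Consider any spacelike foliation, with future unit normal $u$ and lapse $\ell>0$. Let $h$ be the induced metric, $D$ its Levi-Civita derivative, $\Delta=D^iD_i$, and $\pi$ the projection onto the leaves. Latin indices are tangential and a dot denotes $u^\mu\partial_\mu$. The extrinsic curvature is $KX=\widetilde\nabla_Xu$. We write $K=H\,\mathrm{Id}+\sigma$ with $\sigma$ trace-free, and define a local scale factor by $\dot a/a=H$.

The following projections of the distortion will appear:
\begin{gather}
V=-N_{\alpha\mu\nu}u^\alpha u^\mu u^\nu,\qquad \Y_{ij}=-N_{i\mu j}u^\mu,\qquad \Z_{ij}=-N_{ij\nu}u^\nu,\nonumber\\
b_i=N_{i\mu\nu}u^\mu u^\nu,\qquad w_i=h^{jk}N_{jik}+N_{\alpha\mu i}u^\alpha u^\mu. \label{proj}
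\end{gather}
We split $\Y=Y\,\mathrm{Id}+\hat\Y$ and $\Z=Z\,\mathrm{Id}+\hat\Z$, where the hatted parts are trace-free but need not be symmetric. The \emph{affine expansion} of a spacelike hypersurface is
\begin{equation}
\vartheta:=h^\nu{}_\mu\nabla_\nu u^\mu=m(H-Y).
\end{equation}
Finally we introduce the operator
\begin{equation}
\cP\ell:=(D_i+w_i)(D^i\ell+b^i\ell). \label{P}
\end{equation}

For the FLRW connection of \cite{Ios}, with torsion function $\Phi$ and non-metricity functions $A,B,C$, one has $\ell=1$, $\sigma=\hat\Y=\hat\Z=0$, $b=w=0$ and
\begin{equation}
Y=2\Phi+\frac A2,\qquad Z=\frac A2,\qquad V=\frac C2. \label{FL}
\end{equation}
For the distortion \eqref{vec}, put $\Omega_{ij}=\Lambda_{ij\nu}u^\nu$. Substitution in \eqref{proj} gives
\begin{gather}
Y=-\beta(u),\qquad Z=-\xi(u),\qquad V=(\xi+\beta+\zeta)(u),\qquad \hat\Y=-\hat\Z=\Omega,\nonumber\\
b=-\pi\zeta,\qquad w=\pi(m\beta+\zeta). \label{vecproj}
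\end{gather}
Thus \eqref{Hk} implies, on every spacelike hypersurface, that $w=-\kappa b$ or $b=0$ respectively.

\section{The Acceleration Equation without Symmetry}

\begin{theorem}\label{thm1}
For every affine connection and every spacelike foliation,
\begin{equation}
\frac{\ddot a}{a}=-\frac{R(u,u)}{m}+\dot Y+H(Y+Z+V)-Y(Z+V)-\frac1m\tr\big[(\sigma-\hat\Z)(\sigma-\hat\Y)\big]+\frac{\cP\ell}{m\ell}. \label{acc}
\end{equation}
Equivalently,
\begin{equation}
\dot\vartheta=-R(u,u)+V\vartheta-\tr\big[(K-\Z)(K-\Y)\big]+\frac{\cP\ell}{\ell}. \label{ray}
\end{equation}
\end{theorem}

\begin{proof}
Put $\mathsf B=K-\Y$, $J=D\ln\ell+b$ and $\mu(X)=-g(N_Xu,u)$. For tangential $X$ and $W$,
\begin{equation}
\nabla_uu=Vu+J,\qquad \nabla_Xu=\mu(X)u+\mathsf BX,\qquad \pi\nabla_uW=(K-\Z)W+\ell^{-1}[\ell u,W].
\end{equation}
Choose $X$ with $[X,\ell u]=0$, so that $[X,u]=-(X\ln\ell)u$. The three terms of $R(X,u)u$ project to
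\begin{align}
\pi\nabla_X\nabla_uu&=V\mathsf BX+D_XJ+\pi N_XJ,\\
-\pi\nabla_u\nabla_Xu&=-\mu(X)J-(K-\Z)\mathsf BX-\ell^{-1}(\mathcal L_{\ell u}\mathsf B)X,\\
-\pi\nabla_{[X,u]}u&=(X\ln\ell)J .
\end{align}
Since $R(u,u)u=0$, the tangential trace of their sum is the Ricci term $R_{\mu\nu}u^\mu u^\nu$. The trace of $X\mapsto\pi N_XJ-\mu(X)J$ is $w\cdot J$. Hence
\begin{equation}
R_{\mu\nu}u^\mu u^\nu=V\vartheta-\dot\vartheta-\tr[(K-\Z)\mathsf B]+D\cdot J+(D\ln\ell+w)\cdot J .
\end{equation}
The last two terms equal $\ell^{-1}(D+w)\cdot(\ell J)=\ell^{-1}\cP\ell$, which proves \eqref{ray}. Separating traces and using $\dot H+H^2=\ddot a/a$ gives \eqref{acc}.
\end{proof}

\textbf{Comment 1.} In FLRW Universes the last two terms of \eqref{acc} vanish. Inserting \eqref{FL} in the others gives exactly the Theorem of \cite{Ios}. The identity is the hypersurface version of the general Raychaudhuri equation \cite{ITP}; its usefulness lies in the factorization \eqref{P}.

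\textbf{Comment 2.} For the distortion \eqref{vec}, put $\varphi:=2\beta+\zeta$. By \eqref{vecproj} we have $\vartheta=\tr K+m\beta(u)$ and
\begin{equation}
\dot\vartheta=-R(u,u)-\frac{\vartheta^2}{m}-|\sigma|^2-|\Omega|^2+\varphi(u)\vartheta+\frac{\cP\ell}{\ell}. \label{rayvec}
\end{equation}
On an open set where $\beta=\zeta=0$, comparison with the same equation for $N=0$ gives
\begin{equation}
\widetilde R(u,u)=R(u,u)+|\Omega|^2. \label{late}
\end{equation}
This holds for every future unit timelike $u$, since each is normal to some local foliation.

\section{The non-Riemannian Singularity Theorem}

By a \emph{slice} we mean a smooth spacelike Cauchy hypersurface. A \emph{$\cC$-Universe} is a globally hyperbolic spacetime with compact slices, together with a connection whose distortion lies in $\cC$ at each point and which obeys \eqref{TCC}. Our main result is the following.

\begin{theorem}\label{thm2}
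Let $\cC$ be a class.

\emph{(A)} Suppose that $\cC\subset\cH_\kappa$ for some $\kappa\in[0,\infty]$, and that a $\cC$-Universe has a slice $\Sigma_0$ with $\vartheta<0$ everywhere.
\begin{enumerate}
\item[(i)] Every slice in $I^+(\Sigma_0)$ has a point where $\vartheta<0$. Hence there is no bounce.
\item[(ii)] If also $\beta$ and $\zeta$ vanish to the future of some slice, there is a point from which all future timelike curves have uniformly bounded length. In particular the Universe is timelike geodesically incomplete.
\end{enumerate}

\emph{(B)} Suppose that $\cC$ lies in no $\cH_\kappa$. Then there is a $\cC$-Universe on $\mathbb R\times S^m$ with a slice on which $\vartheta<0$ and a later slice on which $\vartheta>0$. Outside a compact set it is the Einstein static Universe with $N=0$. All its causal geodesics are complete, and so are all autoparallels that are causal at some point.
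\end{theorem}

The time-reversed statements hold as well. Part (A) rests on a lemma proved in the Appendix, for which we need some notation.

A \emph{temporal function} will mean a function $t$, with past directed timelike gradient, that splits spacetime as $\mathbb R\times S$ with $\partial_t$ orthogonal to the level sets and each level set a slice. Every slice is a level set of such a function \cite{BS}.

We fix a smooth function $F$ with
\begin{equation}
e^F=-\vartheta\ \text{ on }\Sigma_0,\qquad dF(v)\leq\varphi(v)\ \text{ for future causal } v\text{ on }J^+(\Sigma_0). \label{F}
\end{equation}
To construct it, choose a temporal function with $\Sigma_0=\{t=0\}$ and extend $\ln(-\vartheta)$ to a function $F_0$ supported in $|t|\leq1$. Set $F=F_0-\Psi(t)$, with $\Psi(0)=0$ and $\Psi'$ sufficiently large. This is possible because the causal vectors with $dt(v)=1$ form a compact set over each slab. In case (ii) we take $\Psi'=0$ for large $t$, so that $e^F\geq c_0$ on $J^+(\Sigma_0)$ for a constant $c_0>0$.

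\begin{lemma}\label{sweep}
Under the hypotheses of \emph{(A)}, let $t$ be any temporal function and let $t_1>\max_{\Sigma_0}t$. There is a continuous family of compact spacelike graphs $\Gamma_s\subset J^+(\Sigma_0)$ over $S$, $1\leq s\leq s_1$, such that $\Gamma_1=\Sigma_0$, $\Gamma_{s_1}\subset\{t>t_1\}$, and
\begin{equation}
\vartheta=-se^F\quad\text{on }\Gamma_s\cap\{t\leq t_1\}.
\end{equation}
\end{lemma}

We also use a comparison formula. On a spacelike hypersurface, $\Delta t=h^{\mu\nu}\widetilde\nabla_\mu\widetilde\nabla_\nu t+dt(u)\tr K$. At a critical point of $t$ the hypersurface has the same normal as the level set of $t$. Subtracting the same formula for the level set, whose affine expansion we call $\vartheta_t$, gives there
\begin{equation}
\Delta t=dt(u)\,(\vartheta-\vartheta_t). \label{comp}
\end{equation}
So $\vartheta\geq\vartheta_t$ at a minimum of $t$, and $\vartheta\leq\vartheta_t$ at a maximum.

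\begin{proof}[Proof of (A)]
(i) Write the later slice as $\{t=t_1\}$. The function $s\mapsto\min_{\Gamma_s}t$ is continuous, starts below $t_1$ and ends above it. So it equals $t_1$ for some $s$. At the minimum point, \eqref{comp} gives $\vartheta_{t_1}\leq-se^F<0$.

(ii) Fix a temporal function and a level set $\Sigma_1=\{t=T\}\subset I^+(\Sigma_0)$ to whose future $\beta=\zeta=0$. For $t_1>T$ let
\begin{equation}
\tau_{t_1}(p)=\max\{d(p,p'):t(p')=t_1\},
\end{equation}
where $d$ is the Lorentzian distance. This function is finite and continuous by global hyperbolicity. We claim that
\begin{equation}
\min_{\Sigma_1}\tau_{t_1}\leq m/c_0. \label{claim}
\end{equation}

Otherwise choose $L$ with $m/c_0<L<\min_{\Sigma_1}\tau_{t_1}$. By the reverse triangle inequality, $\tau_{t_1}>L$ on $J^-(\Sigma_1)$. The continuous function $s\mapsto\max_{\Gamma_s}\tau_{t_1}$ therefore exceeds $L$ at $s=1$, and it vanishes at $s=s_1$. Choose $s$ for which it equals $L$, and a point $p\in\Gamma_s$ where the maximum is attained. Then $T<t(p)<t_1$.

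A geodesic of length $L$ joins $p$ to $\{t=t_1\}$. It maximizes the distance from $\Gamma_s$ to its endpoint, so it is normal to $\Gamma_s$ and has no focal point before that endpoint. Along it $\widetilde R(u,u)\geq0$ by \eqref{late}, and at $p$ we have $\tr K=\vartheta\leq-c_0$. The classical focusing theorem \cite{HE} then gives a focal point within length $m/c_0<L$. This contradiction proves \eqref{claim}.

The sets $\{p\in\Sigma_1:\tau_{t_1}(p)\leq m/c_0\}$ are thus non-empty and compact, and they decrease as $t_1$ grows. They have a common point, from which every future timelike curve has length at most $m/c_0$.
\end{proof}

\begin{proof}[Proof of (B)]
We use metrics $g=-\ell^2dt^2+a(t)^2h_0$, where $h_0$ is the unit round metric on $S^m\subset\mathbb R^{m+1}$.

\emph{Step 1: the shape of the distortion.} Let $k$ and $k'$ be the Killing one-forms of the rotations in the planes $x_1x_2$ and $x_3x_4$. They are orthogonal and their vector fields commute. Therefore $D_kk'+D_{k'}k=-D(k\cdot k')=0$ and $D_kk'-D_{k'}k=0$. It follows that $k\otimes k'$ is trace-free and divergence-free on each index.

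We shall find $N^{(1)}\in\cC$, built algebraically from $u$, $h$ and one of the tensors $\Xi=k$ or $\Xi=k\otimes k'\pm k'\otimes k$, such that
\begin{equation}
V=Y=Z=0,\qquad D\cdot b=0,\qquad q:=w\cdot b-\tr(\Z\Y)=c\,|\Xi|^2\quad\text{with a constant }c>0. \label{seed}
\end{equation}
There are three cases. In each, the stated values follow directly from \eqref{proj}.

(a) \emph{$\cC$ contains the trace-free totally symmetric tensors.} Take $\Xi=k$ and
\begin{equation}
N^{(1)}_{\alpha\mu\nu}=3\,\Xi_{(\alpha}\Big(u_\mu u_{\nu)}+\frac{h_{\mu\nu)}}{m+2}\Big),
\end{equation}
which is trace-free. Then $\Y=\Z=0$, $b=\Xi$ and $w=2\Xi$, so $c=2$.

(b) \emph{$\cC$ has a part of mixed symmetry.} Then for some $(p,r)\neq(0,0)$ it contains all the tensors $pT_{\mu\nu\alpha}+rT_{\nu\alpha\mu}$, where $T_{\alpha\mu\nu}$ is trace-free, symmetric in $\mu\nu$, and has $T_{(\alpha\mu\nu)}=0$.

If $pr\leq0$, take the symmetric $\Xi$ and $T_{\alpha\mu\nu}=-2u_\alpha\Xi_{\mu\nu}+u_\mu\Xi_{\alpha\nu}+u_\nu\Xi_{\alpha\mu}$. This gives
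\begin{equation}
N^{(1)}_{\alpha\mu\nu}=(p+r)u_\alpha\Xi_{\mu\nu}+(r-2p)u_\mu\Xi_{\alpha\nu}+(p-2r)u_\nu\Xi_{\alpha\mu}.
\end{equation}
Here $b=w=0$, $\Y=(r-2p)\Xi$ and $\Z=(p-2r)\Xi$, so $c=2p^2+2r^2-5pr>0$.

If $pr>0$, take the antisymmetric $\Xi$ and $T_{\alpha\mu\nu}=u_\mu\Xi_{\nu\alpha}+u_\nu\Xi_{\mu\alpha}$. This gives
\begin{equation}
N^{(1)}_{\alpha\mu\nu}=(r-p)u_\alpha\Xi_{\mu\nu}+r\,u_\mu\Xi_{\alpha\nu}+p\,u_\nu\Xi_{\alpha\mu}.
\end{equation}
Here $b=w=0$, $\Y=r\Xi$ and $\Z=p\Xi$, so $c=pr>0$.

(c) \emph{$\cC$ consists of tensors \eqref{vec}.} Its vector part is spanned by the triples $(\xi,\beta,\zeta)=(x\Xi,y\Xi,z\Xi)$, with $\Xi$ any one-form and $(x,y,z)$ in a subspace $U\subset\mathbb R^3$. Suppose that $z(my+z)\geq0$ on all of $U$. Then the image of $U$ under $(x,y,z)\mapsto(z,my+z)$ is zero or a line of slope $\kappa\in[0,\infty]$, so $\cC\subset\cH_\kappa$. This is excluded, so some element of $U$ has $z(my+z)<0$. Take this element and $\Xi=k$. By \eqref{vecproj}, $\Y=\Z=0$ and $c=-z(my+z)>0$.

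\emph{Step 2: the Universe.} Let $q_0$ be the function $q$ for $\ell=a=1$, and $\bar q>0$ its mean over $S^m$. Solve $\Delta_{h_0}\phi=\bar q-q_0$.

Choose a smooth even function $\chi''(\theta)$ of integral zero that is negative for $1\leq|\theta|<3$ and vanishes for $|\theta|\geq3$. Integrating twice from $-\infty$ gives a function $\chi$ supported in $[-3,3]$, with $\chi'(-1)<0<\chi'(1)$. Let $\rho(\theta)$ be smooth, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. With $\theta=\delta t$, set
\begin{equation}
N=\varepsilon\rho\,N^{(1)},\qquad \ell=1+\varepsilon^2\rho^2\phi,\qquad a=1+\varepsilon^2\eta\,\delta^{-2}\chi. \label{ansatz}
\end{equation}
Here $N^{(1)}$ is built with the resulting metric, so $N\in\cC$ exactly. The positive constants $\eta,\delta,\varepsilon$ will be chosen small in this order. The symbol $O$ refers to $\varepsilon\to0$ with $\eta,\delta$ fixed.

The level sets of $t$ are slices, and $\vartheta=m\,\partial_ta/(\ell a)$ on them. This is negative at $\theta=-1$ and positive at $\theta=1$.

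\emph{Step 3: the convergence condition.} It suffices to consider $v=u+X$ with $X$ tangential and $|X|\leq1$. Equation \eqref{ray}, together with \eqref{seed} and $K=O(\varepsilon^2)$, gives
\begin{equation}
R(u,u)=\varepsilon^2\big[\rho^2(\Delta_{h_0}\phi+q_0)-m\eta\chi''\big]+O(\varepsilon^3)=\varepsilon^2\big[\bar q\rho^2-m\eta\chi''\big]+O(\varepsilon^3).
\end{equation}
For small $\varepsilon$ we also have $R(X,X)=\big(m-1+O(\varepsilon)\big)|X|^2\geq|X|^2$.

The mixed components are given, up to $O(\varepsilon^2)$, by $\widetilde\nabla_\alpha N^\alpha{}_{\mu\nu}-\widetilde\nabla_\nu N^\alpha{}_{\mu\alpha}$ on the Einstein static background, where $u$ is parallel. Only derivatives of $\rho$ contribute to them. Indeed, in cases (a) and (c) each term of $N^{(1)}$ has an even number of factors $u$, so its spatial derivatives give no mixed component. In case (b) the tensor $N^{(1)}$ is trace-free and divergence-free. Hence
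\begin{equation}
|R(u,X)+R(X,u)|\leq\big(C_1\varepsilon\delta|\rho'|+O(\varepsilon^2)\big)|X|,
\end{equation}
with $C_1$ depending only on $N^{(1)}$. Completing the square in $|X|$ yields
\begin{equation}
R(v,v)\geq\varepsilon^2\Big[\bar q\rho^2-m\eta\chi''-\tfrac14C_1^2\delta^2\rho'^2\Big]+O(\varepsilon^3). \label{pos}
\end{equation}

On $|\theta|\leq1$ the bracket is $\bar q-m\eta\chi''$, which is positive for small $\eta$. On $1\leq|\theta|\leq2$ the function $-\chi''$ has a positive minimum, so the bracket is positive for small $\delta$. Thus \eqref{TCC} holds on $|\theta|\leq2$ for small $\varepsilon$. On $|\theta|\geq2$ we have $N=0$ and an FLRW metric. There the mixed components vanish and $R(u,u)=-m\ddot a/a\geq0$, so \eqref{TCC} holds again.

\emph{Step 4: completeness.} The Levi-Civita connection of the Einstein static Universe is also that of the complete Riemannian metric $e=dt^2+h_0$, and $dt$ is parallel for it. Both $\nabla$ and $\widetilde\nabla$ differ from this connection by $O(\varepsilon)$ in the slab $|t|\leq3/\delta$, and agree with it outside.

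Let $\gamma$ be an autoparallel of either connection, and let $E=\gamma'/|\gamma'|_e$. Per unit $e$-length, the quantities $dt(E)$ and $\ln|\gamma'|_e$ change by $O(\varepsilon)$ inside the slab and are constant outside. At a point where $\gamma$ is causal, $|dt(E)|\geq2/3$. As long as $|dt(E)|\geq1/2$, the curve has $e$-length at most $12/\delta$ inside the slab, so both total changes are $O(\varepsilon)$. For small $\varepsilon$ the bound $|dt(E)|\geq1/2$ is therefore never lost, and $|\gamma'|_e$ stays bounded. Hence $\gamma$ is complete.
\end{proof}

\textbf{Comment 3.} For finite $\kappa$, condition \eqref{TCC} in $\cH_\kappa$ does not imply the metric convergence condition. Take $g=-\ell(x)^2dt^2+h_0$, with $\ell$ non-constant and $C^2$-close to $1$, and take $\zeta=d\ln\ell$, $\xi=\Lambda=0$. Then $D\ell+b\ell=0$, so $R(u,u)=0$ by \eqref{rayvec}. The mixed components vanish by time reflection and the spatial part is positive, so \eqref{TCC} holds. On the other hand $\widetilde R(u,u)=\Delta\ell/\ell$ changes sign.

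\textbf{Comment 4.} The bounces in (B) are as close to the Einstein static Universe as one wishes, in any $C^j$ norm. Their slices have $Y=0$, so the metric expansion changes sign together with $\vartheta$. For $n=4$, in cases (a) and (c), one may replace $k$ by the Hopf form $k+k'$, which has constant length. Then $\phi$ can be taken to vanish and the metric is exactly FLRW, while the connection is anisotropic.

\section{Applications}

We first return to FLRW Universes and then read off Theorem \ref{thm2} for the usual constrained geometries.

\subsection{FLRW Geometry}

With all five torsion and non-metricity functions of \cite{Ios} present, \eqref{ray} and \eqref{FL} give
\begin{equation}
\dot\vartheta=-R(u,u)-\frac{\vartheta^2}{m}+\Big(\frac C2-2\Phi\Big)\vartheta,\qquad \vartheta=m\Big(H-2\Phi-\frac A2\Big).
\end{equation}
Suppose that $R(u,u)\geq0$ and $\vartheta(t_0)<0$. Put $\mathcal E=\exp\int_{t_0}^t(C/2-2\Phi)\,dt'$ and $y=\vartheta/\mathcal E$. Then $\dot y\leq-\mathcal Ey^2/m$, so $y$ stays negative and $(1/y)^{\displaystyle\cdot}\geq\mathcal E/m$. If the solution exists up to time $t_+$, it follows that
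\begin{equation}
\int_{t_0}^{t_+}\exp\Big[\int_{t_0}^t\Big(\frac C2-2\Phi\Big)dt'\Big]dt\leq\frac{m}{|\vartheta(t_0)|}.
\end{equation}
In particular $t_+<\infty$ whenever the inner integral is bounded below. So under \eqref{TCC} the affine expansion of an FLRW Universe never passes from negative to positive. The bounces of Theorem \ref{thm2} cannot be seen with a homogeneous and isotropic connection.

\subsection{Einstein-Cartan Geometry}

When $Q=0$, a class is a sum of some of the three irreducible parts of torsion. The three-form lies in every $\cH_\kappa$, in agreement with \cite{LM,VAV}. The vector part has $\xi=0$ and $\beta=-\zeta$, so that $m\beta+\zeta=-(n-2)\zeta$. It falls under case (c), and the tensor part falls under case (b). Hence totally antisymmetric torsion is the only non-zero class of torsion for which \eqref{TCC} implies Hawking's conclusion.

\subsection{Symmetric Geometry}

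Without torsion, \eqref{vec} has $\xi=\beta$ and $\Lambda=0$. For the single vector mode $\beta=\lambda\zeta$, with $\lambda$ constant, we have $\kappa=m\lambda+1$. A bounce is therefore forbidden if and only if
\begin{equation}
\lambda\geq-\frac1{n-1}.
\end{equation}
This includes $\lambda=0$ and the totally symmetric case $\lambda=1$. When $\zeta$ is a gradient, the Riemannian analogues of these connections were studied by Li and Xia \cite{LX}; here $\zeta$ is arbitrary.

Weyl connections ($\lambda=-1$) and Schr\"odinger connections, which preserve length along autoparallels ($\lambda=-1/2$), both admit complete bounces. The one-form in our example is not closed. So the integrability assumed in the Weyl singularity theorem of \cite{LBR} cannot be dropped.

\subsection{Weyl-Cartan Geometry}

Let the non-metricity be of Weyl type and the torsion arbitrary. With $S_\mu=S_{\mu\lambda}{}^\lambda$ and $Q_\mu=Q_{\mu\lambda}{}^\lambda$, the vector part satisfies
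\begin{equation}
\beta_\mu=-\zeta_\mu=\frac{2}{n-1}S_\mu+\frac1{2n}Q_\mu .
\end{equation}
In FLRW Universes this is $(2\Phi+A/2)u_\mu$, the combination singled out in \cite{Ios}. By Theorem \ref{thm2}, a Weyl-Cartan class forbids bounces exactly when this combination and the tensor part of torsion both vanish on it.

\section{Conclusions}

We have extended the non-Riemannian acceleration equation to arbitrary connections and foliations. We have also found all Lorentz invariant linear classes of torsion and non-metricity for which the affine convergence condition forbids a bounce of a closed Universe. They are the subclasses of the $\cH_\kappa$. The same classes are exactly those for which Hawking's conclusion holds when the distortion vanishes at late times.

The results are kinematic. Whether the bounces of part (B) solve the field equations of a given action is a separate question. Two further points are left open. We have not treated four-dimensional classes that mix tensors with pseudo-tensors, which are invariant only under the proper Lorentz group. Also, when $\beta$ and $\zeta$ persist for all time, Theorem \ref{thm2} excludes a bounce but does not assert geodesic incompleteness.

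\appendix

\section{Supplementary material for the proof}

We prove Lemma \ref{sweep} by the continuity method. Two preliminary facts are needed.

\begin{lemma}\label{inv}
On a closed connected Riemannian manifold let $c>0$ be a smooth function. Suppose that $w=-\kappa b$ for a constant $\kappa\geq0$, or that $b=0$. Then $c-\cP:C^{2,\alpha}\to C^{0,\alpha}$ is invertible, and $(c-\cP)\ell>0$ implies $\ell>0$.
\end{lemma}

\begin{proof}
An operator of the form $-\Delta+(\text{lower order})$ with smooth real coefficients on a closed connected manifold has a real eigenvalue with a positive eigenfunction \cite{AMS}. Let $(c-\cP)\phi=\lambda\phi$ with $\phi>0$. If $w=-\kappa b$, integration by parts gives
\begin{equation}
\int\phi^\kappa\,\cP\phi=-\kappa\int\phi^{\kappa-1}|D\phi+b\phi|^2\leq0 .
\end{equation}
Hence $\lambda\int\phi^{\kappa+1}\geq\int c\,\phi^{\kappa+1}>0$. If $b=0$, then $\cP\phi\leq0$ at a maximum of $\phi$, and again $\lambda>0$.

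The operator $f\mapsto\phi^{-1}(c-\cP)(\phi f)$ has zeroth order coefficient $\lambda>0$. The maximum principle gives positivity and injectivity, and the Fredholm alternative gives invertibility.
\end{proof}

The next estimate is Bartnik's \cite{Bar}. We include the argument because our mean curvature depends on the normal.

\begin{lemma}\label{grad}
Let $t$ be a temporal function and $\mathcal W$ a compact set. Let a closed spacelike hypersurface in $\mathcal W$ satisfy $\tr K=j-m\beta(u)$, where $j$ is a function on spacetime. Then $\omega:=dt(u)$ is bounded by a constant depending only on $g$, $t$, $\mathcal W$ and the $C^1$ norms of $j$ and $\beta$ on $\mathcal W$.
\end{lemma}

\begin{proof}
Here $O$ and $C$ refer to constants depending only on these data. We have $\omega^2=|Dt|^2-g^{-1}(dt,dt)$. So $\omega$ is bounded below by a positive constant and $|Dt|\leq\omega$. In a fixed Riemannian metric, $u$ and all unit tangent vectors have length $O(\omega)$. Consequently
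\begin{equation}
\tr K=O(\omega),\qquad |D\tr K|=O(\omega^2+\omega|K|),
\end{equation}
and, in an orthonormal tangent frame,
\begin{equation}
D_iD_jt=\omega K_{ij}+\widetilde\nabla^2t(e_i,e_j),\qquad D_i\omega=K_{ij}D^jt+\widetilde\nabla^2t(e_i,u). \label{der}
\end{equation}
Take the divergence of the second equation and use the Codazzi identity $D^iK_{ij}=D_j\tr K+\widetilde R(u,e_j)$. This gives
\begin{equation}
\Delta\omega\geq\omega|K|^2-C(\omega^3+\omega^2|K|),\qquad \Delta t=O(\omega^2).
\end{equation}

Let $\lambda>0$, and consider a maximum point of $\ln\omega+\lambda t$. There $D\omega=-\lambda\omega Dt$ and
\begin{equation}
0\geq\frac{\Delta\omega}{\omega}-\lambda^2|Dt|^2+\lambda\Delta t\geq|K|^2-C\omega|K|-(\lambda^2+C\lambda+C)\omega^2 .
\end{equation}
It follows that $|K|\leq(\lambda+C)\omega$, with a new constant $C$ independent of $\lambda$.

Suppose that $|Dt|\geq\omega/2$ at this point, and put $e_1=Dt/|Dt|$. Then \eqref{der} gives $K_{11}=-\lambda\omega+O(\omega)$. Since $\tr K=O(\omega)$, for large $\lambda$ we get
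\begin{equation}
|K|^2\geq K_{11}^2+\frac{(\tr K-K_{11})^2}{m-1}\geq\frac m{m-1}(\lambda-C)^2\omega^2 .
\end{equation}
For a large fixed $\lambda$ this contradicts the upper bound. Thus $|Dt|<\omega/2$ at the maximum point, so $\omega\leq C$ there. As $t$ is bounded on $\mathcal W$, the function $\omega$ is bounded everywhere.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sweep}]
\emph{The equation.} Put $t_2=t_1+1$ and $\mathcal W=J^+(\Sigma_0)\cap\{t\leq t_2\}$, which is compact. Choose constants $C_0$, $k_0$ and $s_1>1$ such that, on $\mathcal W$,
\begin{equation}
|\vartheta_t|\leq C_0,\qquad s_1e^F>C_0,\qquad \varphi(v)<k_0\,dt(v)\ \text{ for future causal }v\neq0 .
\end{equation}
Let $G=e^{k_0t}G_0(t)$, where $G_0$ is smooth and non-decreasing, vanishes for $t\leq t_1$ and is positive for $t>t_1$. Take $G_0(t_2)$ so large that $G-s_1e^F>C_0$ on $\{t=t_2\}$. We look for spacelike graphs $t=f_s(x)$ that solve
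\begin{equation}
\vartheta+se^F-G=0,\qquad 1\leq s\leq s_1. \label{pmc}
\end{equation}
The slice $\Sigma_0$ is such a graph, and it solves \eqref{pmc} for $s=1$.

\emph{Barriers.} No solution in $\mathcal W$ reaches $\{t=t_2\}$. At such a point \eqref{comp} would give $\vartheta\leq C_0$, whereas \eqref{pmc} gives $\vartheta>C_0$.

A solution in $\mathcal W$ with $s=s_1$ lies in $\{t>t_1\}$. Otherwise $G=0$ at its minimum of $t$, and there $-C_0\leq\vartheta=-s_1e^F$, contrary to the choice of $s_1$.

\emph{Continuation.} Vary a solution in $\mathcal W$ by $\delta f$. The normal component of the variation is $\ell=-g(\partial_t,u)\,\delta f$, a positive multiple of $\delta f$. The tangential component has no effect, since the left side of \eqref{pmc} vanishes on the solution. By \eqref{rayvec}, the linearization of that left side is $(\cP-c)\ell$, where
\begin{equation}
c=R(u,u)+|\sigma|^2+|\Omega|^2+\frac{\vartheta^2}m+se^F(\varphi-dF)(u)+(dG-G\varphi)(u).
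\end{equation}
This follows first for $\ell>0$, and then for all $\ell$ by linearity.

Each term of $c$ is non-negative, by \eqref{TCC}, \eqref{F} and the choice of $G$. Where $G=0$ we have $\vartheta^2>0$, and where $G>0$ the last term is positive. Thus $c>0$, and Lemma \ref{inv} applies by \eqref{Hk} and \eqref{vecproj}.

The implicit function theorem now continues the solution, uniquely and differentiably, to nearby values of $s$. The solutions are smooth by elliptic regularity. Differentiating \eqref{pmc} in $s$ gives $(c-\cP)\ell=e^F>0$, so $\partial_sf_s>0$. The graphs therefore move to the future and remain in $J^+(\Sigma_0)$. By the first barrier they remain in $\mathcal W$.

\emph{Compactness.} Suppose the family has been constructed on $[1,s_*)$ with $s_*\leq s_1$. Lemma \ref{grad}, with $j=G-se^F$, shows that the graphs are uniformly spacelike. So $f_s$ is bounded in $C^1$, and \eqref{pmc} is a uniformly elliptic quasilinear equation with smooth coefficients. The interior H\"older gradient estimate and the Schauder estimates \cite{GT} bound $f_s$ in every $C^j$ norm. Being monotone in $s$, the functions $f_s$ converge smoothly to a spacelike solution in $\mathcal W$ at $s=s_*$. The continuation step applies to this limit.

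The family therefore extends to $[1,s_1]$. By the second barrier its last member lies in $\{t>t_1\}$. Since $G=0$ for $t\leq t_1$, equation \eqref{pmc} reads $\vartheta=-se^F$ there.
\end{proof}

\begin{thebibliography}{99}
\bibitem{HE} S. W. Hawking and G. F. R. Ellis, \emph{The Large Scale Structure of Space-Time} (Cambridge University Press, 1973).
\bibitem{Ios} D. Iosifidis, Cosmic acceleration with torsion and non-metricity in Friedmann-like Universes, arXiv:2007.12537.
\bibitem{ITP} D. Iosifidis, C. G. Tsagas and A. C. Petkou, Raychaudhuri equation in spacetimes with torsion and nonmetricity, Phys. Rev. D \textbf{98}, 104037 (2018).
\bibitem{Aga} A. Agashe, Kinematics in metric-affine geometry, arXiv:2303.08960.
\bibitem{ASZ} S. Ariwahjoedi, A. Suroso and F. P. Zen, (3+1)-formulation for gravity with torsion and non-metricity: the stress-energy-momentum equation, arXiv:2012.12171.
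\bibitem{HHK} F. W. Hehl, P. von der Heyde and G. D. Kerlick, General relativity with spin and torsion and its deviations from Einstein's theory, Phys. Rev. D \textbf{10}, 1066 (1974).
\bibitem{LM} P. Luz and F. C. Mena, Singularity theorems and the inclusion of torsion in affine theories of gravity, arXiv:1909.00018.
\bibitem{VAV} A. van de Venn, U. Agarwal and D. Vasak, Toward singularity theorems with torsion, arXiv:2407.21107.
\bibitem{LBR} I. P. Lobo, A. B. Barreto and C. Romero, Space-time singularities in Weyl manifolds, Eur. Phys. J. C \textbf{75}, 448 (2015).
\bibitem{WW} E. Woolgar and W. Wylie, Cosmological singularity theorems and splitting theorems for $N$-Bakry-\'Emery spacetimes, arXiv:1509.05734.
\bibitem{WY} W. Wylie and D. Yeroshkin, On the geometry of Riemannian manifolds with density, arXiv:1602.08000.
\bibitem{Ger} C. Gerhardt, $H$-surfaces in Lorentzian manifolds, Commun. Math. Phys. \textbf{89}, 523 (1983).
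\bibitem{Bar} R. Bartnik, Existence of maximal surfaces in asymptotically flat spacetimes, Commun. Math. Phys. \textbf{94}, 155 (1984).
\bibitem{GS} G. J. Galloway and R. Schoen, A generalization of Hawking's black hole topology theorem to higher dimensions, Commun. Math. Phys. \textbf{266}, 571 (2006).
\bibitem{AMS} L. Andersson, M. Mars and W. Simon, Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes, Adv. Theor. Math. Phys. \textbf{12}, 853 (2008).
\bibitem{Weyl} H. Weyl, \emph{The Classical Groups} (Princeton University Press, 1946), Ch. V.
\bibitem{HMMN} F. W. Hehl, J. D. McCrea, E. W. Mielke and Y. Ne'eman, Metric-affine gauge theory of gravity, Phys. Rep. \textbf{258}, 1 (1995).
\bibitem{BS} A. N. Bernal and M. S\'anchez, Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions, Lett. Math. Phys. \textbf{77}, 183 (2006).
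\bibitem{LX} J. Li and C. Xia, An integral formula for affine connections, J. Geom. Anal. \textbf{27}, 2539 (2017).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. (Springer, 1983), Chs. 6 and 13.
\end{thebibliography}

\end{document}
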